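# Interface Conductance Sets the Scaling of Energy Dissipation in Random Reaction Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The apparent energy dissipation of a reaction network decreases as its states are merged. We show that the dissipation after an arbitrary coarse-graining is given by a sum of electrical conductances, one for each interface between coarse-grained states. For gamma-distributed rates on networks of dimension above two, we prove that the relative error is at most a constant times the disorder strength, at every system size and every scale. The formula therefore gives exact scaling exponents at small but fixed disorder. The exponent is $1+1/d$ on the hypercubic lattice, is unchanged by irregular dilution, and drops to $1$ when diagonal links are added.

---

A driven biochemical system pays free energy to stay away from equilibrium, and the cost can be computed from the fluxes between its states [1]. Experiments seldom resolve all of these states. Since merging states lowers the apparent dissipation [2], one needs to know how much of the cost remains visible at a given resolution.

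Yu, Zhang and Tu [3] found that the visible part decays as an inverse power of the number of states per block, with exponent $\lambda=d_L-\log_r(1+C^*)$. Here $r$ states are merged per step, $d_L$ is the decay exponent of the number of links, and $C^*$ is a flux correlation that they measured numerically. Yu and Tu [4] solved the renormalization equation for this correlation on hypercubic lattices, taking its microscopic decay as input. Cocconi, Salbreux and Pruessner [5] computed the correlation to lowest order in the disorder. For independent rates on the $d$-dimensional lattice, they obtained a dissipation proportional to $b^{-(d+1)}\ln b$ for blocks of side $b$.

Two problems remain. First, the exponent concerns arbitrarily large scales at fixed disorder. The neglect of higher orders in [5] is supported by power counting and simulation, but those orders are not bounded. Second, these theories do not determine $C^*$ without translation invariance. Here we solve both problems for weakly disordered gamma rates in dimension above two.

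**Random reaction network.** Consider a connected network with $n$ states and $L$ links. Each link gives two directed edges, $e=(x,y)$ and $\bar e=(y,x)$. The rates $k_e$ are independent gamma variables with mean $1$ and shape $\alpha$, one of the families simulated in [3]. The disorder strength is $\sigma^2=\mathrm{Var}\ln k_e\simeq1/\alpha$, and $\mathbb E$ is the disorder average.

We write $\rho_x=nP^{ss}_x$ for the rescaled steady state. The rescaled fluxes are $J_e=\rho_xk_e$ and $A_e=J_e-J_{\bar e}$.

Partition the states into blocks of any shape. An *interface* $F$ is the set of links joining one pair of blocks. Let $J_F^\pm$ be the total fluxes across it in the two directions, and let $A_F=J_F^+-J_F^-$. The coarse-grained dissipation of [3] is

$$\dot W=\frac1n\sum_FA_F\ln\frac{J_F^+}{J_F^-}.\tag{1}$$

We assume that there are constants $M$, $D$ and $\nu>2$ with the following property.

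**(G)** Degrees are at most $M$, a ball of radius $R\ge1$ contains at most $MR^D$ states, and every function $u$ on the states satisfies

$$|u-u_{\rm av}|_{2\nu/(\nu-2)}\le M|\nabla u|_2 .$$

Here $|\cdot|_s$ is the $\ell^s$ norm, $u_{\rm av}$ is the mean over states, and $\nabla_eu=u(y)-u(x)$. The last condition is the Sobolev inequality in dimension $\nu$. Periodic hypercubic lattices with $d\ge3$ satisfy (G) with $D=\nu=d$ and a size-independent $M$. No symmetry or self-similarity is assumed.

**Interface conductance and dissipation scaling.** For antisymmetric edge functions, set $(\phi,\phi')=\sum_{\rm links}\phi_e\phi'_e$. Let $\Pi$ be the orthogonal projection onto the divergence-free ones, which satisfy $\sum_y\phi_{xy}=0$ at every $x$. Let $\chi_F$ equal $\pm1$ on the two orientations of the links of $F$, and $0$ elsewhere. Define

$$g_F=(\Pi\chi_F,\Pi\chi_F)=\min_u\sum_{\rm links}(\chi_F-\nabla u)^2\le|F|.\tag{2}$$

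If every link is a unit resistor and a unit battery is inserted in each link of $F$, then $g_F$ is the current through $F$.

The microscopic driving forces are $f_e=\ln(k_e/k_{\bar e})$. Linear response predicts $A=\Pi f$, and hence

$$\dot W^{\rm lin}=\frac1n\sum_F\frac{(\Pi\chi_F,f)^2}{|F|},\qquad \mathbb E\dot W^{\rm lin}=\frac{2\sigma^2}{n}\sum_F\frac{g_F}{|F|}.\tag{3}$$

Related electrical descriptions of the microscopic dissipation near equilibrium appear in [1,6]. Our main result is that Eq. (3) stays accurate at all scales.

**Theorem.** *There are constants $\alpha_0$ and $C$, depending only on $M,D,\nu$, such that for every network satisfying (G), every $\alpha\ge\alpha_0$ and every partition,*

$$\mathbb E\,|\dot W-\dot W^{\rm lin}|\le C\sigma\,\mathbb E\dot W^{\rm lin},\qquad \mathrm{Var}\,\dot W\le C\sigma^2n^{-\kappa/2},\tag{4}$$

*where $\kappa=(\nu-2)/(\nu+2)$.*

The proof is in Sec. I of the Supporting Information (SI). From now on we fix any $\alpha\geq\alpha_0$ for which $C\sigma\le1/2$.

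Let $L_c$ be the number of interfaces, and let $\bar g$ be the mean of $g_F/|F|$ over them. At the microscopic level, $\bar g$ equals $\bar g_0=(L-n+1)/L$, which we assume is bounded away from zero. The theorem gives

$$\frac{\mathbb E\dot W}{\mathbb E\dot W_{\rm micro}}=[1+O(\sigma)]\,\frac{L_c}{L}\,\frac{\bar g}{\bar g_0}.\tag{5}$$

The factor in brackets is bounded above and below at every scale, so it cannot shift an exponent. If $\bar g$ decays as (states per block)$^{-\zeta}$, then exactly

$$\lambda=d_L+\zeta,\qquad\text{that is,}\qquad 1+C^*=r^{-\zeta}.\tag{6}$$

The correlation that had to be simulated is thus fixed by a resistor problem on the bare network. Since $\bar g\le1$, we always have $\lambda\ge d_L$. The variance bound shows that, at fixed block size, these averages also describe a single large sample.

**Regular lattice.** Take the periodic lattice of side $N$ and cubic blocks of side $b$, where $b$ divides $N$ and $b\le N/3$. Every interface is a face with $b^{d-1}$ links. Its conductance is (SI, Sec. II)

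$$g_b=\frac{d-1}{\pi}\,b^{d-2}\,[\ln b+O(1)].\tag{7}$$

For $d\ge3$, uniformly in $N$ and $b$, it follows that

$$\frac{\mathbb E\dot W_b}{\mathbb E\dot W_1}=[1+O(\sigma)]\,\frac d\pi\,\frac{\ln b+O(1)}{b^{d+1}},\qquad \lambda=1+\frac1d .\tag{8}$$

This proves the form predicted in [5] at nonzero disorder and supplies its amplitude. The cubic-lattice exponent is exactly $4/3$. The logarithm lowers the slope over any accessible range, in the direction of the fitted value $1.23$ in [3].

**Lattice with diagonal links.** Now add the links from $x$ to $x\pm\hat e_i\pm\hat e_j$ for $i\ne j$. The network remains perfectly regular, with $d_L=1$. However, blocks that meet only along an edge are now joined by thin interfaces, for which $g_F\ge|F|/3$. These interfaces dominate, and for $d\ge3$

$$\mathbb E\dot W_b\asymp\sigma^2b^{-d},\qquad\lambda=1.\tag{9}$$

Here $\asymp$ means equality up to bounded factors. The exponent therefore depends on the short-range connectivity as well as on the dimension.

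**Diluted lattice.** Next, delete links from the hypercubic lattice in any pattern, provided that the ends of each deleted link remain joined by a path of length at most $\ell$. The pattern need have no symmetry or self-similarity. For $d\ge3$ and $b\ge b_0(d,\ell)$,

$$\mathbb E\dot W_b\asymp\sigma^2b^{-(d+1)}\ln b,\qquad\lambda=1+\frac1d,\tag{10}$$

with constants, and a disorder threshold, that depend only on $d$ and $\ell$.

In [3], exponents above $d_L$ were attributed to local regularity of the links. Equations (9) and (10) show that regularity is neither sufficient nor necessary. The exponent exceeds $d_L$ when the average conductance per link of an interface decays as a power of the block size.

**Discussion.** The dependence on connectivity matters when microscopic costs are extrapolated from coarse measurements, as proposed in [3] for microtubule–kinesin flows. In three dimensions, Eqs. (8) and (9) differ by a factor of order $b/\ln b$, although the two networks differ only at the shortest scale.

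The theorem has three limitations.

- The disorder threshold is independent of size but small, and we have not optimized it. The shapes $\alpha=1,2$ simulated in [3] are not covered.
- The gamma law enters only through three properties listed in the SI. For lognormal rates on the lattice, all are immediate except a size-independent moment bound on $\rho$. For that law the result is conditional on this bound.
- The square lattice and scale-free networks do not satisfy (G) uniformly in size. For them, we establish Eq. (3) only as the leading order in $\sigma$ at fixed size.

---

# Supporting Information

## I. Derivation of the dissipation formula

Several tools are borrowed. Bounding fluctuations by derivatives with respect to the disorder, together with a massive regularization, is the method of Naddaf and Spencer and of Gloria and Otto [7] for reversible media. Mixed norms like those below appear in [8]. The moment bound in Sec. I E adapts an argument of Sabot [9,10]. Diffusive behavior of weakly disordered irreversible walks in $d\ge3$ goes back to Bricmont and Kupiainen [11], whose results we do not use.

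### A. Conventions and two inequalities

Constants $C$ depend only on $M,D,\nu$. The tail of an edge $e$ is called $x$. We write $\|\cdot\|_s$ for the $L^s$ norm over the disorder. For a random field on states or edges, set

$$[\![X]\!]_s=\Big(\sum_i\|X_i\|_s^2\Big)^{1/2}.$$

By Minkowski's inequality, $\big\||X|_2\big\|_s\le[\![X]\!]_s$ for $s\ge2$, with equality at $s=2$. We fix

$$N=n^{1/\nu},\quad a=2D+\nu+4,\quad \tau=\frac{\kappa}{64(a+1)},\quad q=\frac3\tau,\quad \frac1p=\frac12-\tau,\quad\frac1{p'}=\frac12+\tau .$$

We prove Eq. (4) for any independent, identically distributed rates with the following properties, enlarging $M$ if necessary.

- **(R1)** $\ln k_e$ has a log-concave density with variance $\sigma^2\le1$.
- **(R2)** $\|k_e^{\pm1}-1\|_{2q}\le M\sigma$ and $\|\rho_x^{\pm1}-1\|_{2q}\le M\sigma$.
- **(R3)** $\mathbb EJ_e=\mathbb EJ_{\bar e}$.

Section I E verifies them for gamma rates. On the periodic lattice, (R3) holds for every law by reflection symmetry.

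Let $m_x=\sum_yJ_{xy}$, $\omega_{xy}=J_{xy}/m_x$ and $Qh(x)=\sum_y\omega_{xy}h(y)$. The $\omega_{xy}$ are the jump probabilities, and they depend only on the rates out of $x$. Stationarity gives $\sum m\,Qh=\sum mh$ and

$$\sum_xm_xh(x)(h-Qh)(x)=\mathcal E(h):=\tfrac12\sum_eJ_e(\nabla_eh)^2 .$$

By (R2) and Hölder's inequality,

$$\|J_e^{\pm1}-1\|_q\le C\sigma,\qquad\|m_x^{\pm1}\|_q\le C,\qquad\|\omega_{xy}-1/\deg x\|_8\le C\sigma .$$

**Poincaré inequality.** Let $\partial_e=\partial/\partial\ln k_e$. For a smooth integrable function $Z$ of the rates and $2\le s\le4$,

$$\|Z-\mathbb EZ\|_s\le C\sigma[\![\partial Z]\!]_s.\tag{S1}$$

Indeed, a log-concave law on the line with variance $\sigma^2$ satisfies Cheeger's inequality $\mathbb E|H-{\rm med}\,H|\le\sqrt3\,\sigma\,\mathbb E|H'|$ [12]. Apply it to the signed $s$-th power of $Z-{\rm med}\,Z$ and use Hölder's inequality. This proves (S1) for one variable.

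For many variables, reveal the rates one at a time. Each martingale increment is a conditional expectation of $Z-\mathbb E_eZ$, where $\mathbb E_e$ averages over $k_e$ alone. Its $L^s$ norm is thus at most $C\sigma\|\partial_eZ\|_s$. The inequalities of Burkholder and Minkowski then give (S1).

**Interpolation.** Let $Y,R\ge1$ and $0\le c\le1$. Then

$$[\![X]\!]_{p'}\le C\sigma YR^{-c}\ \text{ and }\ [\![X]\!]_4\le C\sigma R^a\quad\Longrightarrow\quad[\![X]\!]_p\le C\sigma YR^{-c+\kappa/8}.\tag{S2}$$

This follows from $[\![X]\!]_p\le[\![X]\!]_{p'}^{1-\theta}[\![X]\!]_4^\theta$, where $\theta=8\tau/(1+4\tau)$, because $\theta(a+1)\le\kappa/8$.

### B. Green function and Poisson equation

**Lemma 1.** *Let $R\le N$ be a positive integer, $\mu=R^{-2}$ and $G=(1+\mu-Q)^{-1}$. Then*

$$[\![GX]\!]_8\le CR^{2D+2}[\![X]\!]_8,\qquad\big\||G(\cdot,x)|_2\big\|_{1/\tau}\le CR^{1-7\kappa/8}.$$

*Proof.* The series $G=\sum_{t\ge0}(1+\mu)^{-t-1}Q^t$ gives the deterministic bound

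$$0\le G(z,x)\le R^2\,2^{-{\rm dist}(z,x)/R^2}.$$

The right side has row and column sums at most $CR^{2D+2}$, which proves the first claim. It also shows that $u=G(\cdot,x)$ has sum at most $C$ over the states at distance at least $R^3$ from $x$.

Multiply $(1+\mu-Q)u=\mathbf 1_x$ by $m$, and then by $mu$, and sum. This gives

$$\sum mu=m_xR^2,\qquad\mathcal E(u)\le m_xu(x).$$

Let $K$ be the largest of $1$, $m_x$ and the values $1/J_e$ on edges with tail within distance $R^3$ of $x$. Then $\|K\|_q\le CR^{3D/q}$. With $U=|u|_{2\nu/(\nu-2)}\ge u(x)$, we get

$$|u|_1\le CK^2R^2,\qquad|\nabla u|_2^2\le2K^2U+C.$$

By (G) and $R\le n^{1/\nu}$,

$$U\le M|\nabla u|_2+|u|_1n^{-1/2-1/\nu}\le CK\sqrt U+CK^2,$$

so $U\le CK^2$. Therefore

$$|u|_2\le|u|_1^{2/(\nu+2)}U^{\nu/(\nu+2)}\le CK^2R^{1-\kappa}.$$

Finally, $\|K^2\|_{1/\tau}\le CR^{6D/q}\le CR^{\kappa/8}$. ∎

Let $K_*$ be the largest of all $\rho_x$, $m_x$ and $J_e^{\pm1}$. Then $K_*\ge1$ and $\|K_*\|_q\le Cn^{1/q}$.

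**Lemma 2.** *If $\sum_yJ_{xy}\nabla_{xy}h=c\rho_x-S(x)$ for all $x$, with $c$ independent of $x$, then $|\nabla h|_2\le CK_*^2N|S|_2$.*

*Proof.* Shift $h$ so that $\sum\rho h=0$. Multiplying the equation by $h$ and summing gives $\mathcal E(h)=\sum Sh$. Since $h_{\rm av}=-n^{-1}\sum\rho(h-h_{\rm av})$, Hölder's inequality and (G) give

$$|h|_2\le2K_*|h-h_{\rm av}|_2\le2K_*MN|\nabla h|_2 .$$

Combine this with $|\nabla h|_2^2\le2K_*\mathcal E(h)$. ∎

### C. Linear response of the net flux at all scales

**Proposition.** *Let $1/p_1=(1-\tau)/2$. For every deterministic, antisymmetric, divergence-free $\phi$,*

$$\|(\phi,A)-(\phi,f)\|_{p_1}\le C\sigma^2|\phi|_2.\tag{S3}$$

We normalize $|\phi|_2=1$ and write $\Phi=(\phi,A)=\sum_e\phi_eJ_e$. By (R3), $\mathbb E\Phi=0$. The proof has five steps.

#### 1. The exact response

Let $h_\infty$ solve

$$\sum_yJ_{xy}(\phi+\nabla h_\infty)_{xy}=\rho_x\Phi/n,$$

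which is possible because both sides sum to $\Phi$. Put $\psi_\infty=\phi+\nabla h_\infty$.

By stationarity, $\Phi=\sum_e\rho_xk_e(\phi+\nabla h)_e$ for every function $h$. Differentiate with $h$ frozen at $h_\infty$. The terms containing $\partial_e\rho$ add up to $(\Phi/n)\sum_z\partial_e\rho_z=0$. Hence

$$\partial_e\Phi=J_e\psi_{\infty,e}.\tag{S4}$$

We will show that $[\![\psi_\infty-\phi]\!]_p\le C\sigma$ by approaching $\psi_\infty$ through a sequence of finite scales.

#### 2. The response at scale $R$

For a random function $h$ on the states, define

$$\|h\|_m^2=\sum_x\mathbb E[m_xh(x)^2],\qquad\bar h(x)=\frac{\mathbb E[m_xh(x)]}{\mathbb Em_x}.$$

The map $h\mapsto\bar h$ is the orthogonal projection onto deterministic functions. For an edge function $\psi$, let $v[\psi](x)=\sum_y\omega_{xy}\psi_{xy}$.

For $R=1,2,4,\dots$ with $R\le N$, and $\mu=R^{-2}$, we seek $h_R$ such that

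$$v[\psi_R]=\mu w_R,\qquad\psi_R=\phi+\nabla h_R,\qquad w_R=h_R-\bar h_R.\tag{S5}$$

The mass $\mu$ acts only on the fluctuating part of $h_R$. Equation (S5) says that $B_R(u,h_R)=\mathbb E\sum mu\,v[\phi]$ for all random $u$, where

$$B_R(u,h)=\mathbb E\sum mu\,[h-Qh+\mu(h-\bar h)].$$

This form is bounded in $\|\cdot\|_m$. With $w=h-\bar h$, it satisfies $B_R(h,h)=\mathbb E\mathcal E(h)+\mu\|w\|_m^2$. Since $\mathbb EJ_e\ge1/C$ and $\mathbb E\mathcal E(w)\le2\|w\|_m^2$,

$$|\nabla\bar h|_2+\|w\|_m\le CR\,B_R(h,h)^{1/2}.\tag{S6}$$

The form vanishes when either argument is a deterministic constant. The functional $u\mapsto\mathbb E\sum mu\,v[\phi]$ also vanishes on constants, because $\mathbb E\Phi=0$. The Lax–Milgram theorem, applied modulo constants, therefore gives a solution. It satisfies

$$w_R=G\,v[\phi+\nabla\bar h_R].\tag{S7}$$

#### 3. A crude bound

We drop the subscript $R$ in this step and the next. Since $\phi$ is divergence-free,

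$$B_R(h,h)=\mathbb E\sum_e(J_e-1)\phi_e\,[\bar h(x)+w(x)].$$

By (R3), the part containing $\bar h$ equals $-\frac12\sum_e(\mathbb EJ_e-1)\phi_e\nabla_e\bar h$, which is at most $C\sigma|\nabla\bar h|_2$. By Cauchy–Schwarz, the part containing $w$ is at most $C\sigma\|w\|_m$. Then (S6) gives $|\nabla\bar h|_2\le C\sigma R^2$.

Next, $v[\phi](x)=\sum_y(\omega_{xy}-1/\deg x)\phi_{xy}$, so $[\![v[\phi]]\!]_8\le C\sigma$. Equation (S7) and Lemma 1 yield

$$[\![w]\!]_8+[\![\nabla h]\!]_8\le C\sigma R^{2D+4}.\tag{S8}$$

#### 4. The gain from independence

The field $\phi+\nabla\bar h$ is deterministic, so (S7) expresses $w$ as a smooth function of the rates. Write (S5) as $\sum_yk_{xy}[\psi_{xy}-\mu w(x)]=0$ and differentiate. This gives

$$\partial_ew(z)=G(z,x)\,\omega_e\,[\psi_e-\mu w(x)].$$

By (S5), the last factor is at most $2\max_y|\psi_{xy}|$ in absolute value.

Let $Y_R=1+[\![\psi_R]\!]_p$. Apply (S1) with $s=2$ and sum over $z$. Hölder's inequality and Lemma 1 give

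$$[\![w-\mathbb Ew]\!]_2^2\le C\sigma^2\sum_e\mathbb E\big[\,|G(\cdot,x)|_2^2\,\psi_e^2\,\big]\le C\sigma^2Y_R^2R^{2-7\kappa/4}.$$

Now apply (S2) to $(w-\mathbb Ew)/R$, using (S8). Because $\mathbb E[m_xw(x)]=0$, we also have $|\mathbb Ew(x)|\le C\|w(x)-\mathbb Ew(x)\|_p$. Therefore

$$\|w_R\|_m\le C[\![w_R]\!]_p\le C\sigma Y_R\,R^{1-3\kappa/4}.\tag{S9}$$

The gain $R^{-3\kappa/4}$ is where $\nu>2$ is essential.

#### 5. Summation over scales

Suppose that $2R\le N$, and let $\delta=h_{2R}-h_R$. Subtract the two equations (S5) and test with $\delta$. Since $\mathbb E[m_xw_R(x)]=0$,

$$B_{2R}(\delta,\delta)=\tfrac34R^{-2}\,\mathbb E\sum m(\delta-\bar\delta)w_R\le2R^{-1}\|w_R\|_m\,B_{2R}(\delta,\delta)^{1/2}.$$

Hölder's inequality with the factor $J_e^{-1/2}$, followed by (S9), gives

$$[\![\nabla\delta]\!]_{p'}\le C[\mathbb E\mathcal E(\delta)]^{1/2}\le C\sigma Y_RR^{-3\kappa/4}.$$

By (S8) and (S2), it follows that

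$$[\![\psi_{2R}-\psi_R]\!]_p\le C\sigma Y_RR^{-\kappa/2}.\tag{S10}$$

For the last scale, $N/2<R\le N$, take $\delta=h_\infty-h_R$ instead. It satisfies Lemma 2 with $S=\mu mw_R$, so

$$|\nabla\delta|_2\le CK_*^3R^{-1}|w_R|_2 .$$

We have $\|K_*^3\|_{1/\tau}\le Cn^\tau\le CR^{\kappa/8}$. Using (S9) and (S8), respectively,

$$[\![\nabla\delta]\!]_2\le C\sigma Y_RR^{-5\kappa/8},\qquad[\![\nabla\delta]\!]_4\le Cn^{1/2}\|K_*^3\|_8R^{-1}[\![w_R]\!]_8\le C\sigma R^a.$$

By (S2), the bound (S10) then holds for $\psi_\infty-\psi_R$ as well.

Equation (S8) at $R=1$ gives $[\![\psi_1-\phi]\!]_p\le C\sigma$, and (S10) gives $Y_{2R}\le(1+CR^{-\kappa/2})Y_R$. The product over dyadic $R$ converges, so $Y_R\le C$. Summing (S10) now gives $[\![\psi_\infty-\phi]\!]_p\le C\sigma$.

Finally, $(\phi,f)=\sum_e\phi_e\ln k_e$ has mean zero, and by (S4)

$$\partial_e[\Phi-(\phi,f)]=J_e(\psi_\infty-\phi)_e+(J_e-1)\phi_e .$$

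By Hölder's inequality, the right side has $[\![\cdot]\!]_{p_1}$ norm at most $C\sigma$. Inequality (S1) proves (S3). ∎

### D. Proof of the theorem

**The dissipation.** The net flux $A$ is divergence-free, so $A_F=(\Pi\chi_F,A)$. Put $A_F^0=(\Pi\chi_F,f)$. Independence gives $\mathbb E(A_F^0)^2=2\sigma^2g_F$, which is Eq. (3). By (S1) and (S3),

$$\|A_F^0\|_{p_1}\le C\sigma\sqrt{g_F},\qquad\|A_F-A_F^0\|_{p_1}\le C\sigma^2\sqrt{g_F}.$$

The contribution of $F$ to $n\dot W$ is $A_F^2/\Lambda_F$, where the logarithmic mean $\Lambda_F$ lies between $J_F^+$ and $J_F^-$. Let $\langle\cdot\rangle$ denote the average over the edges crossing $F$ in one direction. Jensen's inequality gives

$$\big|\,|F|/J_F^\pm-1\big|\le\langle|J_e-1|\rangle\,\langle1/J_e\rangle .$$

Hence $\big\||F|/\Lambda_F-1\big\|_{1/\tau}\le C\sigma$. Since $2/p_1+\tau=1$, Hölder's inequality gives

$$\mathbb E\left|\frac{A_F^2}{\Lambda_F}-\frac{(A_F^0)^2}{|F|}\right|\le C\sigma^3\frac{g_F}{|F|}.$$

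Summing over $F$ proves the first bound in Eq. (4).

**The variance.** Regard $\dot W$ as a function of the fluxes, and let $\beta_e=J_e\,\partial(n\dot W)/\partial J_e$. This vanishes inside blocks. On a forward edge of $F$ it equals $J_e(\ln t+1-1/t)$ with $t=J_F^+/J_F^-$, and similarly on a backward edge. Thus $|\beta_e|\le3K_*^3$.

Let $h$ solve the equation of Lemma 2 with $S(x)=\sum_y\beta_{xy}$ and $c=S_{\rm av}$. Differentiating the identity $\sum_e\rho_xk_e\nabla_eh=0$ at frozen $h$ gives $\sum_zS(z)\,\partial_e\ln\rho_z=J_e\nabla_eh$. Therefore

$$n\,\partial_e\dot W=\beta_e+J_e\nabla_eh,\qquad|\partial\dot W|_2\le CK_*^6Nn^{-1/2}.$$

By (S1), $\mathrm{Var}\,\dot W\le C\sigma^2n^{12/q+2/\nu-1}\le C\sigma^2n^{-\kappa/2}$. ∎

### E. Gamma-distributed rates

We verify (R1)–(R3) for $\alpha\ge32q$. The density of $\ln k$ is proportional to $\exp(\alpha t-\alpha e^t)$, which is log-concave. Its variance is $\sigma^2=(\ln\Gamma)''(\alpha)\in[1/\alpha,2/\alpha]$. This is (R1).

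We use Sabot's time-reversal lemma [9, Lemma 1] in the following form. On a finite connected graph, suppose that the jump probabilities at different states are independent Dirichlet vectors with all parameters equal to $\alpha$. Then the time-reversed jump probabilities $\check\omega_{xy}=m_y\omega_{yx}/m_x$ have the same law.

For gamma rates, $\omega$ has this Dirichlet law and is independent of the exit rates $k_x=\sum_yk_{xy}$. The reversed rates

$$\check k_{xy}=\rho_yk_{yx}/\rho_x=k_x\check\omega_{xy}$$

therefore have the same law as $k$. Reversal preserves $\rho$ and exchanges $J_e$ with $J_{\bar e}$, which proves (R3).

For (R2), fix two states $z$ and $z'$. Let $I$ be the unit electrical current from $z$ to $z'$, with each link oriented so that $0\le I_e\le1$. By (G), $|u(z)-u(z')|\le2M|\nabla u|_2$ for every $u$. Hence the effective resistance $\sum I_e^2$ is at most $C$. Summation by parts gives

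$$X:=\ln\frac{\rho_z}{\rho_{z'}}=\sum_eI_e\ln\check k_{\bar e}-\sum_eI_e\ln k_e .$$

The two sums have the same law, and each has independent terms. For $|t|\le\alpha/2$,

$$\ln\mathbb Ee^{t(\ln k-\mathbb E\ln k)}\le\tfrac12t^2(\ln\Gamma)''(\alpha/2)\le C\sigma^2t^2 .$$

By Cauchy–Schwarz, $\mathbb Ee^{tX}\le e^{C\sigma^2t^2}$ for $|t|\le\alpha/4$. Taking $t=\pm1/\sigma$ and $t=\pm8q$ gives

$$\|e^X-1\|_{4q}\le\|X\|_{8q}\,\|e^{|X|}\|_{8q}\le C\sigma .$$

Since $\rho_{\rm av}=1$, we have $1/\rho_z=n^{-1}\sum_{z'}\rho_{z'}/\rho_z$. By Jensen's inequality, also $\rho_z\le n^{-1}\sum_{z'}\rho_z/\rho_{z'}$. Hence $\|1/\rho_z-1\|_{4q}\le C\sigma$ and $\|\rho_z\|_{4q}\le C$, and so $\|\rho_z-1\|_{2q}\le C\sigma$.

The bounds on $k^{\pm1}$ follow in the same way from the one-variable estimate and $|\mathbb E\ln k|\le C\sigma^2$. ∎

## II. Conductance of lattice interfaces

### A. The regular lattice

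For wave vectors $\xi$ of the torus, with $|\xi_j|\le\pi$, let

$$\epsilon_j=4\sin^2(\xi_j/2),\qquad\epsilon_\perp=\sum_{j\ge2}\epsilon_j,\qquad\Theta_b(\xi_j)=\frac{\sin^2(b\xi_j/2)}{\sin^2(\xi_j/2)}.$$

For a face normal to the first axis, the Fourier transform of Eq. (2) is

$$g_b=\frac1n\sum_\xi\frac{\epsilon_\perp}{\epsilon_1+\epsilon_\perp}\prod_{j\ge2}\Theta_b(\xi_j),$$

where the fraction is $1$ at $\xi=0$.

As a function of $\xi_1$, the fraction has total variation at most $2$. Its average over the $N$ values of $\xi_1$ therefore differs by $O(1/N)$ from the continuous average, which is $\eta(\epsilon_\perp)$ with $\eta(t)=\sqrt{t/(t+4)}$.

The weights $\Theta_b/(Nb)$ sum to one. Let $\mathbb E'$ be the average over independent $\xi_2,\dots,\xi_d$ with these weights. Then

$$g_b=b^{d-1}\,[\mathbb E'\eta(\epsilon_\perp)+O(1/N)].$$

The function $\eta$ is increasing and subadditive. With $\eta_j=\eta(\epsilon_j)$, this gives

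$$\sum_j\eta_j-\sum_{i<j}\min(\eta_i,\eta_j)\le\max_j\eta_j\le\eta(\epsilon_\perp)\le\sum_j\eta_j .$$

Since $\Theta_b(\xi_j)\le\pi^2/\xi_j^2$, the probability that $\eta_j>t$ is at most $C/(bt)$. Hence $\mathbb E'\min(\eta_i,\eta_j)=O(1/b)$.

It remains to evaluate $\mathbb E'\eta_j$. We have $\eta_j=|\sin(\xi_j/2)|\,[1+\sin^2(\xi_j/2)]^{-1/2}$, and dropping the last factor changes $b\,\mathbb E'\eta_j$ by $O(1)$. Using $\sin^2(bt)/\sin t=\sum_{i=1}^b\sin((2i-1)t)$, we find

$$b\,\mathbb E'\eta_j=\frac1N\sum_{i=1}^b\cot\frac{(2i-1)\pi}{2N}+O(1)=\frac{\ln b}\pi+O(1).$$

This proves Eq. (7). There are $dn/b^d$ faces, and $g_1=(d-1)/d+1/(dn)$, so Eq. (8) follows from the theorem.

### B. The lattice with diagonal links

Adding these links preserves (G). There are at most $Cn/b^d$ interfaces, so $g_F\le|F|$ gives the upper bound in Eq. (9).

Consider two blocks offset by $b(\hat e_1+\hat e_2)$. Their interface consists of $b^{d-2}$ parallel diagonal links. Each lies in a triangle $x,\ x+\hat e_1,\ x+\hat e_1+\hat e_2$. These triangles share no links, and their other sides are not in $F$.

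The sum $\phi$ of the unit circulations around these triangles is divergence-free. Therefore

$$g_F\ge\frac{(\chi_F,\phi)^2}{(\phi,\phi)}=\frac{|F|}{3}.$$

There are $n/b^d$ such interfaces, which gives the lower bound.

### C. The diluted lattice

Constants now depend also on $\ell$. Choose a bypass of length at most $\ell$ for each deleted link. Each surviving link lies on at most $C$ bypasses. Thus $|\nabla u|_2$ on the full lattice is at most $C$ times its value on the diluted one, and (G) holds.

Let $F'$ be the surviving part of a face $F$, with conductance $g'$ in the diluted lattice. Deleting terms in Eq. (2) shows that $g'\le g_b$.

For the converse, take any $u$ and put $\psi=\chi_F-\nabla u$. Near a link at distance more than $2\ell$ from the rim of $F$, the function $\chi_F$ is either zero or the gradient of a half-space indicator. If such a link $e$ is deleted, $\psi_e$ therefore equals the sum of $\psi$ along its bypass. For the $O(b^{d-2})$ links near the rim, this identity holds up to an error of at most $\ell+1$.

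Squaring, summing and minimizing over $u$ gives

$$g_b\le Cg'+Cb^{d-2}.$$

By Eq. (7), $g'\asymp b^{d-2}\ln b$ for large $b$. Moreover, the bypass of a deleted link of $F$ far from the rim must cross $F'$, so $|F'|\asymp b^{d-1}$. The theorem now gives Eq. (10).
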